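\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\K}{\mathcal{K}}

\title{Handlebody subgroups and a hyperelliptic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina and Fujiwara found Heegaard splittings of arbitrarily large
distance whose two handlebody subgroups meet trivially but do not
generate their free product. We give a short proof of their theorem,
based on textbook facts about measured laminations. It works in every
genus at least three.
\end{abstract}

\section{Introduction}

Let $S$ be a closed orientable surface bounding a handlebody $V$. The
mapping classes of $S$ that extend over $V$ form the {\it handlebody
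subgroup} $MCG(V)<MCG(S)$. A Heegaard splitting $M=V_+\cup_S V_-$ thus
determines two subgroups $\Gamma_\pm=MCG(V_\pm)$. The following problem
is due to Minsky \cite[Question 5.1]{G}.

\begin{question}\label{question}
For which splittings is the natural map
$\Gamma_+*_{\Gamma_+\cap\Gamma_-}\Gamma_-\to
\langle\Gamma_+,\Gamma_-\rangle$ an isomorphism?
\end{question}

Write $D_\pm$ for the set of {\it meridians} of $V_\pm$, that is, the
essential curves on $S$ bounding disks in $V_\pm$. The {\it Hempel
distance} $d(D_+,D_-)$ is the distance between these sets in the curve
graph. Large distance forces $\Gamma_+\cap\Gamma_-$ to be finite
\cite{N,J}. Bestvina and Fujiwara \cite[Theorem 5.1]{BF} showed, in
genus $5,9,13,\dots$, that it does not force the map in Question
\ref{question} to be injective, even when the intersection is trivial.
We give a simpler proof, which needs no congruence condition on the
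genus.

\medskip
\noindent{\bf Theorem \ref{main}.}
{\it Let $S$ have genus $g\ge3$ and let $N>0$. There is a Heegaard
splitting $M=V_+\cup_S V_-$ such that $d(D_+,D_-)\ge N$,
$\Gamma_+\cap\Gamma_-=1$, and the natural map
$\Gamma_+*\Gamma_-\to\langle\Gamma_+,\Gamma_-\rangle$ is not injective.}
\medskip

The bound on the genus is sharp, since in genus two the hyperelliptic
involution lies in every handlebody subgroup.

Here is the idea. We fix a handlebody $V_-$ such that a hyperelliptic
involution $\iota$ is not in $\Gamma_-$ but commutes with a nontrivial
element of $\Gamma_-$. Every $V_+$ with $\iota\in\Gamma_+$ then gives a
relation. Next we find an open set of projective laminations that is far
from $D_-$ and disjoint from all its nontrivial $\Gamma_-$-translates.
Finally we use the centralizer of $\iota$ to push all meridians of an
$\iota$-invariant handlebody into this set.

The use of torsion is in line with a theorem of Bowditch, Ohshika and
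Sakuma \cite{OS}: for large distance, the kernels of
$\Gamma_\pm\to Out(\pi_1V_\pm)$, which are torsion free, do generate
their free product.

The proof in \cite{BF} starts from a $(\mathbb Z/2)^2$-cover of
handlebodies and lifts two pseudo-Anosov maps from two intermediate
quotients. It relies on hyperbolicity of the curve graph \cite{MM},
quasi-convexity of the set of meridians \cite{MM2}, a criterion for
bounded projection to an axis (see \cite{AS}), the WPD property
\cite{BF1}, and the existence of pseudo-Anosov maps with prescribed
singularities \cite{MS}. None of these is used here.

We do keep from \cite{BF} the idea of getting a commutation relation
from an involution, and of moving a handlebody by a suitably conjugated
pseudo-Anosov map that centralizes it. Three further ingredients are
known, and we include their proofs. Lemma \ref{proper}(1) is the argument
of Kobayashi \cite{K} and Luo, recorded by Hempel
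\cite[Theorem 2.7]{H}. Lemma \ref{proper}(2) is a local case of Masur's
theorem that a handlebody subgroup acts properly discontinuously on the
Masur domain \cite{M}; see also \cite{MP}. Lemma \ref{wave} is a form of
the wave argument in \cite{M,K}.

\section{Preliminaries}

From now on $S$ has genus $g\ge3$, and mapping classes preserve
orientation. A {\it curve} is an essential simple closed curve, usually
taken up to isotopy, and $T_c$ is the Dehn twist about $c$. Let $\ML$ be
the space of measured laminations on $S$ and $\PML$ its
projectivization, a sphere. We use one symbol for a nonzero lamination
and its projective class. The intersection number $i$ is continuous,
homogeneous in each variable and $MCG(S)$-invariant on $\ML\times\ML$
\cite{Bon}. We need three standard facts.

\begin{enumerate}[(A)]
\item A pseudo-Anosov element $F$ has fixed points $\lambda^+$ and
$\lambda^-$ in $\PML$, neither of which is a curve. The only
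$\mu\in\PML$ with $i(\mu,\lambda^+)=0$ is $\lambda^+$, and likewise for
$\lambda^-$. As $n\to\infty$, $F^n$ converges to $\lambda^+$ uniformly
on compact subsets of $\PML-\{\lambda^-\}$. See \cite{FLP,I}.

\item If $x_1,\dots,x_k$ are distinct disjoint curves,
$T=T_{x_1}\cdots T_{x_k}$ and $\mu\in\ML$, then
$\frac1nT^n(\mu)\to\sum_j i(\mu,x_j)\,x_j$. This is immediate from
\cite[Proposition 3.4]{FM}, extended from curves to laminations by
continuity.

\item If two multicurves $\{a_j\}$ and $\{b_j\}$ together fill $S$, then
$\prod T_{a_j}\prod T_{b_j}^{-1}$ is pseudo-Anosov. This is Thurston's
construction \cite[Theorem 14.1]{FM}.
\end{enumerate}

For a handlebody $W$ with boundary $S$, let $D(W)$ be its set of
meridians and $L(W)$ the closure of $D(W)$ in $\PML$. Changing the
identification of $\partial W$ with $S$ by $\phi\in MCG(S)$ gives a
handlebody $\phi W$, with $D(\phi W)=\phi D(W)$ and
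$MCG(\phi W)=\phi\,MCG(W)\,\phi^{-1}$. Any two handlebodies with
boundary $S$ can be glued along $S$ to form a Heegaard splitting.

We work in the following model. Let $\Sigma$ be a round sphere with $g+1$
round holes centered on the equator, and let $r$ be the reflection in
the equator. Number the boundary circles
$\partial_1,\dots,\partial_{g+1}$ cyclically, and let $e_j$ be the
equatorial arc from $\partial_j$ to $\partial_{j+1}$. Set
$$V=\Sigma\times[0,1],\qquad S=\partial V,\qquad
\iota(x,t)=(r(x),1-t).$$
Then $V$ is a handlebody of genus $g$, and $\iota\in MCG(V)$ is a
hyperelliptic involution. The curves
$$a_j=\partial_j\times\{\tfrac12\},\qquad
b_j=\partial(e_j\times[0,1])$$
form a closed chain $\K=\{a_1,b_1,\dots,a_{g+1},b_{g+1}\}$: cyclically
consecutive curves cross once and all other pairs are disjoint. The chain
cuts $S$ into four disks. The involution $\iota$ maps each $c\in\K$ to
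itself, reversing its direction. In particular $\iota$ commutes with
$T_c$.

Since $\K$ fills $S$, the function $\|\mu\|=\sum_{c\in\K}i(\mu,c)$ is
positive on nonzero laminations. By compactness of $\PML$ it is
comparable to length in a fixed hyperbolic metric, so only finitely many
curves $x$ have $\|x\|$ below a given bound.

\begin{lemma}\label{chain}
The only mapping classes fixing every curve of $\K$ are $1$ and $\iota$.
\end{lemma}

\begin{proof}
We apply the Alexander method \cite[Proposition 2.8]{FM}. Such a class
has a representative $f$ mapping each curve of the chain to itself, and
so fixing each crossing. Since $f$ preserves the orientation of $S$, it
reverses a curve exactly when it reverses the next one. Hence $f$ or
$\iota f$ preserves every oriented edge of the graph $\bigcup\K$, and is
therefore isotopic to the identity.
\end{proof}

\section{Properly discontinuous actions}

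The distance of the splitting and the intersection of the two subgroups
will both be controlled by the next lemma.

\begin{lemma}\label{proper}
Let $W$ be a handlebody with boundary $S$, and let $\lambda^+\notin L(W)$
be the attracting point of a pseudo-Anosov element. For every $N>0$
there is an open neighborhood $U$ of $\lambda^+$ in $\PML$ such that
\begin{enumerate}[(1)]
\item every curve in $U$ has distance greater than $N$ from $D(W)$;
\item only finitely many $f\in MCG(W)$ satisfy $fU\cap U\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $N$ to be an integer, $N\ge2$. Define
$L_0\subset L_1\subset\cdots$ by
$$L_0=L(W),\qquad
L_{k+1}=\{\mu\in\PML\mid i(\mu,\nu)=0\text{ for some }\nu\in L_k\}.$$
By induction each $L_k$ is compact and, by (A), does not contain
$\lambda^+$. Choose $U$ with $\overline U\cap L_N=\emptyset$. Every
curve within distance $k$ of $D(W)$ lies in $L_k$, so (1) holds.

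Since $\overline U$ misses $L_2$, no nonzero lamination has zero
intersection with both a point of $L_0$ and a point of $\overline U$. By
compactness there is $\varepsilon>0$ such that
$$\varepsilon\|\nu\|\le
\frac{i(\nu,\kappa)}{\|\kappa\|}+\frac{i(\nu,\mu)}{\|\mu\|}
\qquad\text{for all }\nu\in\ML,\ \kappa\in L_0,\ \mu\in\overline U.$$
Fix a meridian $m$ of $W$. Suppose that $f\in MCG(W)$ and that $\mu$ and
$f\mu$ both represent points of $U$. Replacing $(f,\mu)$ by
$(f^{-1},f\mu)$ if necessary, we may assume $\|f\mu\|\ge\|\mu\|$. The
curve $fm$ is a meridian, and $\|fm\|$ is a positive integer. Applying
the inequality to $fc$, $fm$ and $f\mu$, for $c\in\K$, gives
$$\varepsilon\|fc\|\le
\frac{i(c,m)}{\|fm\|}+\frac{i(c,\mu)}{\|f\mu\|}\le\|m\|+1.$$
So there are finitely many possibilities for the curves $fc$, $c\in\K$.
By Lemma \ref{chain} there are finitely many for $f$.
\end{proof}

\section{The example and proof of the theorem}

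\begin{thm}\label{main}
Let $S$ have genus $g\ge3$ and let $N>0$. There is a Heegaard splitting
$M=V_+\cup_S V_-$ such that $d(D_+,D_-)\ge N$,
$\Gamma_+\cap\Gamma_-=1$, and the natural map
$\Gamma_+*\Gamma_-\to\langle\Gamma_+,\Gamma_-\rangle$ is not injective.
\end{thm}

We first construct $V_-$ (Lemma \ref{second}), and then a pseudo-Anosov
element that will be used to position $V_+$ (Lemmas \ref{pA} and
\ref{shrink}).

\subsection{Two handlebodies}

Let $\Delta\subset\PML$ be the set of laminations $\sum_j s_ja_j$ with
all $s_j>0$.

\begin{lemma}\label{wave}
$\Delta\cap L(V)=\emptyset$.
\end{lemma}

\begin{proof}
Cut $\Sigma$ into hexagons along the arcs $e_j$ and along diagonals
triangulating the two hemispheres. For each of these arcs $e$ we have a
disk $e\times[0,1]$, and the boundaries of these disks form a pants
decomposition $P$ of $S$, with one pair of pants for each hexagon. Let
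$\Omega\subset\PML$ be the open set of laminations whose intersection
numbers with the three boundary curves of each pair of pants satisfy the
strict triangle inequalities. For $\sum s_ja_j$ these numbers have the
form $s_j+s_k$, $s_k+s_l$, $s_l+s_j$, so $\Delta\subset\Omega$. It
remains to see that $\Omega$ contains no meridian.

Put a meridian $m$ in minimal position with $P$. If $m$ misses $P$, then
$m\notin\Omega$. Otherwise take a disk bounded by $m$ and transverse to
the disks $e\times[0,1]$. An outermost arc of intersection cuts off a
subarc of $m$ that lies in one pair of pants and has both ends on the
same boundary curve $p$. By minimal position this subarc separates the
other two boundary curves $p'$ and $p''$. Every arc of $m$ entering this
pair of pants through $p'$ or $p''$ must therefore leave through $p$.
Hence $i(m,p)\ge i(m,p')+i(m,p'')$, and $m\notin\Omega$.
\end{proof}

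\begin{lemma}\label{second}
There is a handlebody $W$ with boundary $S$ such that
\begin{enumerate}[(i)]
\item $\Delta\cap L(W)=\emptyset$;
\item $\iota\notin MCG(W)$;
\item $\iota$ commutes with some $w\ne1$ in $MCG(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For homeomorphisms $\alpha,\beta$ of $\Sigma$ fixing $\partial\Sigma$
pointwise, let $(\alpha,\beta)$ be the homeomorphism of $S$ equal to
$\alpha$ on $\Sigma\times\{0\}$, to $\beta$ on $\Sigma\times\{1\}$, and
to the identity elsewhere. Writing $\bar\alpha=r\alpha r$, we have
$$\iota\,(\alpha,\beta)\,\iota=(\bar\beta,\bar\alpha).$$
The map $(\alpha,\alpha)$ extends over $V$ as a product. In the other
direction, an extension of $(\alpha,\beta)$ over $\Sigma\times[0,1]$,
followed by projection to $\Sigma$, is a homotopy $\alpha\simeq\beta$.

Let $u$ and $v$ be $r$-invariant circles in $\Sigma$, with $u$ enclosing
exactly $\partial_1,\partial_2$ and $v$ enclosing exactly
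$\partial_2,\partial_3$. As $\Sigma$ has at least four holes,
$i(u,v)>0$. Let $\psi=t_ut_v$ be the product of the two Dehn twists of
$\Sigma$. Since $r$ reverses orientation,
$\bar\psi\psi\simeq(t_vt_u)^{-1}t_ut_v$. The maps $t_ut_v$ and $t_vt_u$
send $v$ to $t_u(v)$ and $t_v(t_u(v))$, and these curves are not
homotopic because $i(t_u(v),v)=i(u,v)^2>0$. Thus
\begin{equation}\label{nontrivial}
\bar\psi\psi\not\simeq 1.
\end{equation}

Put $h=(\psi,1)$ and $W=hV$. Since $h$ fixes every $a_j$, (i) follows
from Lemma \ref{wave}. If $\iota\in MCG(W)$, then
$h^{-1}\iota h\,\iota=(\psi^{-1},\bar\psi)$ extends over $V$. This gives
$\psi^{-1}\simeq\bar\psi$, contradicting \eqref{nontrivial}, so (ii)
holds. For (iii), take
$$w=h\,(\bar\psi\psi,\bar\psi\psi)\,h^{-1}
=(\psi\bar\psi,\bar\psi\psi).$$
The first expression shows that $w\in MCG(W)$, and the second that
$\iota w\iota=w$. An isotopy from $w$ to the identity, restricted to
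$\Sigma\times\{1\}$ and projected to $\Sigma$, would contradict
\eqref{nontrivial}. Hence $w\ne1$.
\end{proof}

\begin{remark}
If $g\ge4$, then $u$ and $v$ miss $e_4$. So $b_4$ is an
$\iota$-invariant meridian of $W$, and one can simply take $w=T_{b_4}$.
\end{remark}

\subsection{Pseudo-Anosov elements commuting with $\iota$}

Let $Z$ be the centralizer of $\iota$ in $MCG(S)$.

\begin{lemma}\label{pA}
There is a pseudo-Anosov element $F\in Z$ with $\lambda^-\notin L(V)$
and $\lambda^+\notin L(W)$.
\end{lemma}

\begin{proof}
Put $T=\prod T_{a_j}$ and $G=T\prod T_{b_j}^{-1}$. Both lie in $Z$, and
$G$ is pseudo-Anosov by (C). Let $\mu^\pm$ be its attracting and
repelling points. By (A) and (B), each of the sequences $T^n\mu^+$ and
$T^n\mu^-$ converges to a point of $\Delta$. The closed set
$L(V)\cup L(W)$ misses $\Delta$, so we can take $F=T^nGT^{-n}$ with $n$
large.
\end{proof}

Fix such an $F$, and let $\Lambda\subset\PML$ be the $Z$-orbit of
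$\lambda^+$.

\begin{lemma}\label{shrink}
Let $O\subset\PML$ be an open set meeting $\Lambda$.
\begin{enumerate}[(1)]
\item Some $\phi\in Z$ maps $D(V)\cup\K$ into $O$.
\item For every mapping class $f\notin\{1,\iota\}$ there is an open set
$O'\subset O$ meeting $\Lambda$ with $fO'\cap O'=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $z\in Z$ with $z\lambda^+\in O$. The compact set
$L(V)\cup\K$ misses $\lambda^-$, so by (A) we can take $\phi=zF^n$ with
$n$ large.

(2) Let $\phi$ be as in (1). As $\phi$ commutes with $\iota$, we have
$\phi^{-1}f\phi\notin\{1,\iota\}$. By Lemma \ref{chain}, $f$ moves the
point $\phi(c)\in O$ for some $c\in\K$. A small enough open neighborhood
$O'\subset O$ of $\phi(c)$ is then disjoint from $fO'$. By (A) and (B),
the points $\phi T_c^n\lambda^+\in\Lambda$ converge to $\phi(c)$, so
$O'$ meets $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

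\begin{proof}
Set $V_-=W$, and let $U$ be the neighborhood of $\lambda^+$ provided by
Lemma \ref{proper}. Only finitely many $f\ne1$ in $\Gamma_-$ satisfy
$fU\cap U\ne\emptyset$, and by Lemma \ref{second}(ii) none of them is
$\iota$. Starting from $U$, apply Lemma \ref{shrink}(2) once for each of
them. The result is an open set $O\subset U$ meeting $\Lambda$ such that
$$fO\cap O=\emptyset\qquad\text{for all }f\in\Gamma_--\{1\}.$$
By Lemma \ref{shrink}(1) there is $\phi\in Z$ with $\phi D(V)\subset O$.
Set $V_+=\phi V$, so that $D_+\subset O$.

Since $D_+\subset U$, we have $d(D_+,D_-)\ge N$. An element of
$\Gamma_+\cap\Gamma_-$ preserves $D_+$, so it does not move $O$ off
itself and must be trivial. Finally, $\iota=\phi\iota\phi^{-1}$ lies in
$\Gamma_+$ and commutes with the nontrivial element $w\in\Gamma_-$ of
Lemma \ref{second}(iii). The reduced word $\iota\,w\,\iota\,w^{-1}$ of
$\Gamma_+*\Gamma_-$ therefore maps to the identity in $MCG(S)$.
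\end{proof}

\end{document}
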